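# Pair dispersion in intermittent incompressible flows: the exact range of the scaling exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constraints that Eulerian intermittency places on relative dispersion are determined without closure assumptions. In every stationary, homogeneous, incompressible flow with structure function exponents $\zeta_p$, the moments of pair separation of order $q\ge1-\zeta_1$ grow no faster than the multifractal prediction. At lower orders the optimal exponent is linear in $q$. Apart from concavity there is no other constraint. Any two curves that satisfy these conditions are the forward and backward exponents of an isotropic flow whose single-time statistics depends on $\zeta_p$ alone. If $\zeta_3=1$ and the variance obeys the Richardson law, every exponent lies between the optimal curve and its tangent at $q=2$. Eulerian intermittency then forces Lagrangian intermittency.

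## I. Introduction

How much of the Lagrangian statistics of a turbulent flow is fixed by its Eulerian statistics? Pair dispersion is the simplest setting for this question, because two particles are separated mainly by velocity differences across their own distance. With Kolmogorov scaling this picture gives the Richardson law $\langle R^q\rangle\sim t^{3q/2}$ [1].

Boffetta, Celani, Crisanti and Vulpiani [2] extended the dimensional argument to multifractal fields. They predicted anomalous exponents for all moments except the second, whose special role had been noticed by Novikov [3]. They tested the prediction in a synthetic field and pointed out that its derivation is heuristic. Direct simulations have since supported it [4,5]. The evidence remains difficult to obtain: in Ref. [6] the variance shows Richardson scaling, but higher moments show no corresponding scaling.

Rigorous work has dealt with velocities described by one Hölder exponent $h$. Hölder continuity gives the bound $R\lesssim t^{1/(1-h)}$ (see, e.g., [7]). Matching lower bounds on the variance were proved by Hess-Childs and Rowan for a deterministic field [8], and by Fefferman and Mayboroda for a random field with sweeping and small Kubo number [9]. In an intermittent flow the Hölder bound sees only the strongest singularity, and it gives neither the $t^3$ law nor its corrections. Multifractal velocities have also been studied in a one-dimensional, white-in-time model [10].

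In this paper we determine all dispersion exponents that are compatible with given structure function exponents. The prediction of Ref. [2] turns out to be, above an explicit order, the fastest dispersion that incompressibility allows. This part applies to every flow, including smooth Navier–Stokes turbulence. A synthetic field then shows that the bound is attained, as is every slower concave law.

Two ideas are borrowed. The first is to bound a two-point increment by one-point quantities and then use conservation of volume, as Crippa and De Lellis did for Sobolev fields [11]. Here it takes the form of an exact identity for longitudinal increments. The second is to stir with random sine waves [12] on scales that accumulate in finite time, as in constructions of non-uniqueness and anomalous dissipation [8,13,14].

Section II states the results. Section III derives an inequality for exit times, and Section IV applies it to intermittent flows. Section V builds the synthetic field, whose Lagrangian statistics is computed in Section VI. Section VII contains the conclusions.

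## II. The Richardson law and the multifractal prediction

Lengths and times are in integral units. By a *flow* we mean a family of random fields $\mathbf u(\mathbf x,t)$ on $\mathbb R^d$, $d\ge2$, labelled by a small-scale cutoff $\eta$. Each field is stationary, homogeneous and divergence-free. It is $C^1$ in $\mathbf x$, with $\mathbf u$ and $\nabla\mathbf u$ locally bounded, and its trajectories exist for all times. Each moment $\langle|\mathbf u|^p\rangle$ is bounded uniformly in $\eta$. Neither isotropy nor an equation of motion is assumed.

The longitudinal increment is

$$\delta u(\mathbf x,\mathbf y)=[\mathbf u(\mathbf y)-\mathbf u(\mathbf x)]\cdot\frac{\mathbf y-\mathbf x}{|\mathbf y-\mathbf x|}.$$

We write $\delta u(r)$ when $\mathbf y-\mathbf x$ has length $r$ and a uniformly random direction, and set $S_p(r)=\langle|\delta u(r)|^p\rangle$. The flow has exponents $\zeta_p$ if, for all $p>0$,

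$$\limsup_{\eta\to0}S_p(r)=r^{\zeta_p+o(1)},\qquad r\to0. \tag{1}$$

Throughout we assume that

$$\zeta_p\ \text{is concave},\qquad 0<\zeta_p\le p,\qquad \zeta_1<1. \tag{2}$$

In particular $\zeta_p$ is nondecreasing.

Two particles $\mathbf X(t)$ and $\mathbf Y(t)$ start at the origin and at distance $R_0$ from it, in a fixed direction. Put $\mathbf R=\mathbf Y-\mathbf X$ and $R=|\mathbf R|$. The inertial-range moments and their forward and backward exponents are defined by

$$M_q(t)=\limsup_{R_0\to0}\ \limsup_{\eta\to0}\ \langle R^q(t)\rangle,\qquad M_q(\pm t)=t^{\alpha^\pm_q+o(1)},\quad t\downarrow0. \tag{3}$$

The prediction of Ref. [2] is

$$\alpha^{\rm MF}_q=\inf_h\frac{q+d-D(h)}{1-h},\qquad\text{where}\quad \zeta_p=\inf_h\,[ph+d-D(h)]. \tag{4}$$

Schmitt [15] observed that this amounts to $\alpha^{\rm MF}_{p-\zeta_p}=p$. We define a curve $\alpha^*$ by

$$\alpha^*_{p-\zeta_p}=p\quad(p\ge1),\qquad\qquad \alpha^*_q=\frac{q}{1-\zeta_1}\quad(0<q\le1-\zeta_1). \tag{5}$$

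It is the inverse of the function equal to $(1-\zeta_1)p$ for $p\le1$ and to $p-\zeta_p$ for $p\ge1$. By (2) that function is convex, strictly increasing and at most $p$. Hence $\alpha^*$ is concave and $\alpha_q^*\ge q$. It agrees with (4) for $q\ge1-\zeta_1$, and so at all the orders tabulated in Ref. [2].

**Theorem.** *Let $\zeta_p$ satisfy (2).*

*(a) Every flow with exponents $\zeta_p$ obeys $M_q(\pm t)\le t^{\alpha_q^*+o(1)}$ for all $q>0$. If the exponents $\alpha_q^\pm$ exist, they are concave in $q$ and $\alpha^\pm_q\ge\alpha^*_q$.*

*(b) Conversely, let $\alpha^+$ and $\alpha^-$ be any real concave functions on $q>0$ with $\alpha^\pm\ge\alpha^*$. There is a flow with exponents $\zeta_p$ such that, for each $q>0$ and all small $t$,*

$$c\,t^{\alpha_q^\pm}|\ln t|^{-5}\le M_q(\pm t)\le C\,t^{\alpha_q^\pm}. \tag{6}$$

*This flow is bounded and isotropic, and has a finite range of dependence in space and time. The law of its snapshots $\mathbf u(\cdot,t)$ does not depend on $\alpha^\pm$.*

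Here and below $c$ and $C$ are positive constants independent of $\eta$, $R_0$, $r$ and $t$.

A single Lagrangian input turns (a) into a two-sided statement.

**Corollary.** *Suppose that $\zeta_3=1$, that $\zeta_p$ is differentiable at $p=3$, and that $M_2(t)=t^{3+o(1)}$. Put $\gamma_*=1/(1-\zeta_3')$. Then, for every $q>0$,*

$$t^{\,3+\gamma_*(q-2)+o(1)}\le M_q(t)\le t^{\,\alpha_q^*+o(1)}. \tag{7}$$

*Both bounds are optimal. Unless $\zeta_p=p/3$ on all of $0<p\le3$, no moment other than the second has the Richardson exponent $3q/2$.*

## III. Exit time statistics

The difficulty is that a pair may sit preferentially where increments are large. The law of $\delta u(\mathbf X,\mathbf Y)$ is therefore not the Eulerian one. A single particle has no such bias, so we express the increment of the pair through quantities attached to each particle separately.

### A. An identity for longitudinal increments

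Fix a radius $\rho$. Take two points with $0<R=|\mathbf y-\mathbf x|<2\rho$, and let $\mathbf n=(\mathbf y-\mathbf x)/R$. The balls of radius $\rho$ about $\mathbf x$ and $\mathbf y$ intersect in a lens of volume $V(R)$. Its boundary consists of two caps $\Gamma_{\mathbf x}$ and $\Gamma_{\mathbf y}$, lying on the spheres about $\mathbf x$ and $\mathbf y$. Their common rim spans a flat disc of area $\Sigma(R)=-V'(R)$.

The outward normal $\boldsymbol\nu$ integrates to $\Sigma\mathbf n$ over $\Gamma_{\mathbf x}$ and to $-\Sigma\mathbf n$ over $\Gamma_{\mathbf y}$. On $\Gamma_{\mathbf x}$ we have $\delta u(\mathbf x,\mathbf z)=[\mathbf u(\mathbf z)-\mathbf u(\mathbf x)]\cdot\boldsymbol\nu$, and similarly on $\Gamma_{\mathbf y}$. Since the flux of $\mathbf u$ out of the lens is zero,

$$\Sigma(R)\,\delta u(\mathbf x,\mathbf y)=\int_{\Gamma_{\mathbf x}}\delta u(\mathbf x,\mathbf z)\,dS+\int_{\Gamma_{\mathbf y}}\delta u(\mathbf y,\mathbf z)\,dS. \tag{8}$$

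Only the separation $\rho$ appears on the right, however small $R$ is.

Let $g(\mathbf x,t)$ be the average of $|\delta u(\mathbf x,\mathbf z)|$ over the sphere $|\mathbf z-\mathbf x|=\rho$, and let $\Omega$ be the area of that sphere. By incompressibility $\delta u(\mathbf x,\mathbf z)$ has zero mean on the sphere. Its integral over a cap is therefore at most $\Omega g/2$. Since $\dot R=\delta u(\mathbf X,\mathbf Y)$, Eq. (8) gives

$$-\frac{d}{dt}V(R)\le\Omega\,\bar g(t),\qquad \bar g(t)=\tfrac12\,[g(\mathbf X,t)+g(\mathbf Y,t)].$$

Let $T_r$ be the first time at which $R=r>R_0$, and choose $\rho=r/2$. At time $T_r$ the lens is empty. Initially it contains a ball of radius $\rho-R_0/2$, so $V(R_0)\ge(\Omega\rho/d)(1-R_0/r)^d$. In every realization with $T_r<\infty$, therefore,

$$r\le K\int_0^{T_r}\bar g(s)\,ds,\qquad K=2d\,(1-R_0/r)^{-d}. \tag{9}$$

### B. Averaging

We use Lumley's observation [16] that one particle samples the Eulerian statistics, and recall its proof. Let $F(\mathbf x)\ge0$ be a function of the field seen from $\mathbf x$ at time $s$. Let $\phi$ be the flow map from time $0$ to $s$, and let $Q$ be the unit cube. By homogeneity $\langle F(\phi(\mathbf x))\rangle$ does not depend on $\mathbf x$. It equals

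$$\sum_{\mathbf z\in\mathbb Z^d}\Big\langle\int_QF(\phi(\mathbf x))\,1_{\phi(\mathbf x)\in Q+\mathbf z}\,d\mathbf x\Big\rangle=\sum_{\mathbf z\in\mathbb Z^d}\Big\langle\int_{Q-\mathbf z}F(\phi(\mathbf x))\,1_{\phi(\mathbf x)\in Q}\,d\mathbf x\Big\rangle=\langle F(\mathbf 0)\rangle .$$

The first equality uses homogeneity again, and the second uses conservation of volume.

Now let $\Phi\ge0$ be convex and nondecreasing. If $T_r\le t$, then by (9) the average of $\bar g$ over $[0,t]$ is at least $r/Kt$. Apply Jensen's inequality to the averages over time, over the two particles and over the sphere. Lumley's identity and stationarity then give

$$\Phi\Big(\frac r{Kt}\Big)\,{\rm Prob}(T_r\le t)\le\big\langle\Phi(|\delta u(r/2)|)\big\rangle . \tag{10}$$

In particular,

$${\rm Prob}(T_r\le t)\le\Big(\frac{Kt}{r}\Big)^pS_p(r/2),\qquad p\ge1. \tag{11}$$

These inequalities hold at any Reynolds number. For $R_0\le r/2$ we have $K\le2^{d+1}d$.

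They also bound inverse exit times. For $p>1$ put $\lambda=r/Kt$ and $\Phi(x)=[x-(1-1/p)\lambda]_+$ in (10). Dividing by $\Phi(\lambda)=\lambda/p$ and integrating against $p\lambda^{p-1}d\lambda$ gives

$$\langle T_r^{-p}\rangle\le\Big(\frac{Kp}{p-1}\Big)^p\,\frac{S_p(r/2)}{r^p}. \tag{12}$$

The right side has the scaling $r^{\zeta_p-p}$ proposed for doubling times in Ref. [2]. Note that $T_r$ is counted from release, not from the crossing of an earlier threshold.

## IV. The effect of Eulerian intermittency

### A. Arbitrary flows

Suppose that $S_p(r)\le C\min(r,1)^\sigma$, with $p\ge1$ and $0<\sigma<p$. Put $q=p-\sigma$ and $r_0=\max(2R_0,t^{p/q})$. For $t\le1/2$, Eq. (11) gives

$$\begin{aligned}\langle R^q(t)\rangle&\le r_0^q+q\int_{r_0}^\infty r^{q-1}\,{\rm Prob}(T_r\le t)\,dr\\&\le r_0^q+Ct^p\int_{r_0}^\infty r^{-1-\sigma}S_p(r/2)\,dr\ \le\ (2R_0)^q+Ct^p\ln(1/t).\end{aligned} \tag{13}$$

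For instance, $S_3(r)\le Cr$ implies $\langle R^2\rangle\le4R_0^2+Ct^3\ln(1/t)$, whatever the intermittency.

Under (1), the assumed bound holds for $\limsup_{\eta\to0}S_p$ with any $0<\sigma<\zeta_p$. The last integrand in (13) is at most $Cr^{-1-\sigma}$ uniformly in $\eta$. Fatou's lemma therefore yields $M_{p-\sigma}(t)\le Ct^p\ln(1/t)$.

For $q\le p-\zeta_p$, Jensen's inequality gives $M_q\le M_{p-\sigma}^{\,q/(p-\sigma)}$. Letting $\sigma\uparrow\zeta_p$, we obtain

$$M_q(t)\le t^{\,pq/(p-\zeta_p)+o(1)}.$$

Choose $p=\alpha_q^*$ if $q\ge1-\zeta_1$, and $p=1$ otherwise. This is the bound in part (a).

By Hölder's inequality $\ln M_q$ is convex in $q$. Since $\ln t<0$, the exponents are concave. Backward dispersion is forward dispersion in the flow $-\mathbf u(\mathbf x,-t)$, which has the same $S_p$. This proves part (a).

### B. Flows that obey the Richardson law

Under the hypotheses of the Corollary, $\alpha_2^*=3$ and $\alpha^*$ has slope $\gamma_*$ at $q=2$. Given $q\ne2$, take $q'>0$ on the other side of $2$, and write $2=\lambda q+(1-\lambda)q'$. Hölder's inequality gives $M_2\le M_q^\lambda M_{q'}^{1-\lambda}$. We insert $M_2=t^{3+o(1)}$ and the bound of part (a) for $M_{q'}$. The result is

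$$M_q(t)\ge t^{\,a+o(1)},\qquad a=3+(q-2)\,\frac{3-\alpha^*_{q'}}{2-q'}.$$

Letting $q'\to2$ proves (7).

Every convex combination of $\alpha^*$ and its tangent at $q=2$ is concave, lies above $\alpha^*$, and equals $3$ at $q=2$. By part (b), proved below, each of them is realized by a flow. Thus (7) is optimal.

Finally, suppose that $\zeta_p$ is not identically $p/3$ on $(0,3]$. Concavity then gives $\zeta_p>p/3$ for $0<p<3$, and $\zeta_3'<1/3$. The first inequality implies $\alpha_q^*>3q/2$ for $q<2$. The second implies $3+\gamma_*(q-2)<3q/2$ for $q>2$. This completes the proof of the Corollary.

For realistic intermittency the allowed interval is narrow. Table I evaluates it for the She–Lévêque exponents [17], $\zeta_p=p/9+2[1-(2/3)^{p/3}]$, which give $\gamma_*\simeq1.411$. At the orders shown, the exponents must agree with the multifractal ones to within 5%.

| $q$ | smallest possible $\alpha_q$ (multifractal) | largest possible $\alpha_q$ | Richardson, $3q/2$ |
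|---|---|---|---|
| 1 | 1.55 | 1.59 | 1.5 |
| 2 | 3 | 3 | 3 |
| 3 | 4.38 | 4.41 | 4.5 |
| 4 | 5.71 | 5.82 | 6 |
| 5 | 7.00 | 7.23 | 7.5 |
| 6 | 8.26 | 8.64 | 9 |

*Table I. The interval (7) for a flow with She–Lévêque exponents and $\langle R^2\rangle\sim t^3$.*

## V. The synthetic field

The flow of part (b) is a gas of independent stirring cells. Each cell has a list of waves, which it may apply from fine to coarse, apply from coarse to fine, or leave frozen. The three choices have identical snapshots but different dispersion.

### A. Cells and waves

Take a Poisson process of unit intensity in space-time. Keep a point $(\mathbf x_c,t_c)$ if no other point is both within distance $6$ of it in space and within $4$ of it in time. Each point kept is the centre of a *cell* $|\mathbf x-\mathbf x_c|\le2$, $|t-t_c|\le1$. The ball $|\mathbf x-\mathbf x_c|\le1$ is the *core* of the cell. The velocity vanishes outside the cells, and inside a cell coordinates are measured from its centre.

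At most one cell meets the region $|\mathbf x|\le1$, $|t|\le1$. If one does, no other cell meets its ball during $|t|\le1$. For $R_0<1$ and $|t|\le1$ the pair therefore moves in the field of at most one cell.

A *wave* of scale $l\le1$ and amplitude $a$ is the field

$$W_i=\partial_j(\chi\Psi_{ij}),\qquad\Psi_{ij}=-\frac a{k^2}\,(e_ik_j-k_ie_j)\cos(\mathbf k\cdot\mathbf x+\varphi).$$

Here $\mathbf k$ is uniform in the shell $1\le kl\le2$, $\mathbf e$ is a uniform unit vector orthogonal to $\mathbf k$, and $\varphi$ is an independent uniform phase. The smooth radial function $\chi$ equals $1$ on the core and vanishes for $|\mathbf x|\ge2$.

Since $\Psi$ is antisymmetric, $\mathbf W$ is divergence-free. In the core it is the plane wave $a\,\mathbf e\sin(\mathbf k\cdot\mathbf x+\varphi)$, and everywhere

$$|\mathbf W|\le Ca,\qquad|\nabla\mathbf W|\le Ca/l. \tag{14}$$

### B. Types and schedules

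A *type* consists of a length $\ell=2^{-n_1}$, a period $\theta=2^{-n_2}$, an abundance $\mu=2^{-n_3}$ and a duty factor $f=2^{-n_4}$, with integers $n_i\ge0$. Its velocity is $v=\ell/(f\theta)$. We call a type *admissible* if

$$\mu f v^p\le\ell^{\zeta_p}\qquad\text{for all }p>0. \tag{15}$$

Letting $p\to\infty$ shows that admissible types have $v\le1$. Constants $c$ and $C$ will not depend on the type.

Put $w=w_0(1+n_1+n_2+n_3+n_4)^{-5}$, with $w_0$ chosen so that the sum of $w$ over all types is $1/2$. Each cell independently receives an admissible type and a sign $\pm$, each combination having probability $w\mu$. With the remaining probability the cell is empty.

The *schedule* $\mathbf U(\mathbf x,t)$ of a cell is defined as follows. Divide the time axis into periods of length $\theta$, with a uniformly random origin. Within each period, slot $m=2,3,\dots$ is the interval $[\theta/(m+1),\theta/m)$. During the first fraction $f$ of slot $m$, the field is a new, independent wave with scale and amplitude

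$$\ell_m=2^{-m}\ell,\qquad a_m=A\,m^5(m+1)\,2^{-m}v.$$

The constant $A$ depends only on $d$ and is fixed in Section VI. At all other times $\mathbf U=0$, in particular during the second half of every period. Waves with $\ell_m<\eta$ are deleted.

Each period thus runs from fine to coarse scales. The amplitude of wave $m$ times its duration is

$$\Delta_m=A\,m^4\ell_m. \tag{16}$$

Nothing so far depends on $\alpha^\pm$. We call a cell of sign $\pm$ *active* if

$$\mu\,\ell^q\le\theta^{\alpha_q^\pm}\qquad\text{for all }q>0. \tag{17}$$

During its lifetime, the velocity in a nonempty cell is

- $\mathbf U(\mathbf x,t)$ if the cell is active with sign $+$;
- $-\mathbf U(\mathbf x,-t)$ if it is active with sign $-$;
- the frozen field $\mathbf U(\mathbf x,0)$ otherwise.

The resulting field is bounded uniformly in $\eta$. It is stationary, homogeneous and isotropic, and has a finite range of dependence. The schedule is stationary and its law is invariant under a change of sign, so the three cases have the same law at any one time. The snapshots are therefore independent of $\alpha^\pm$.

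Time reversal turns this flow into the one with $\alpha^+$ and $\alpha^-$ exchanged. It is thus enough to study forward dispersion.

### C. Eulerian statistics

Let $r<1$ and $0<\sigma<\zeta_p$. Wave $m$ is present for at most a fraction $f$ of the time, and by (14) it produces $|\delta u|\le Ca_m\min(1,r/\ell_m)$. Using $\min(1,x)^p\le x^\sigma$ and (15), we find

$$S_p(r)\le C\sum_{\rm types}w\,\mu fv^p\Big(\frac r\ell\Big)^\sigma\sum_m m^{6p}\,2^{-m(p-\sigma)}\le Cr^\sigma .$$

For the lower bound, let $b+hp'$ be a supporting line of $\zeta_{p'}$ at $p'=p$. By (2), $b\ge0$ and $0\le h\le1$. For $r\le1/4$ choose the type with $f=1$ and

$$\ell\in(2r,4r],\qquad\theta\in[\ell^{1-h},2\ell^{1-h}),\qquad\mu\in(\ell^b/2,\ell^b].$$

Then $\ell^h/2<v\le\ell^h$. Hence $\mu v^{p'}\le\ell^{\,b+hp'}\le\ell^{\zeta_{p'}}$ for all $p'$, and the type is admissible.

With probability at least $cw\mu$, both points lie in the core of such a cell while its wave $m=2$ is present, provided $\eta\le r/2$. Since $1\le r/\ell_2<2$, that wave gives a conditional moment $\langle|\delta u|^p\rangle\ge cv^p$. Also $w\ge c|\ln r|^{-5}$. Therefore

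$$S_p(r)\ge c\,r^{\zeta_p}|\ln r|^{-5}.$$

The flow has exponents $\zeta_p$.

## VI. Lagrangian statistics in the synthetic field

We write $\alpha=\alpha^+$ and prove the two sides of (6).

### A. Upper bound

Fix a realization and a time $t\le1$. Let $R_0\to0$, uniformly in $\eta$. If the pair meets no cell, or an empty one, it does not move. Three cases remain.

*Frozen cell.* The field is a single wave or zero, with a Lipschitz constant bounded independently of $\eta$. Hence $R(t)\to0$.

*Active cell of sign $-$.* Within a period the waves occur in order of increasing $m$. For any $N$, those with $m\le N$ multiply the separation by at most a finite factor $\Lambda_N$. The others move each particle by at most $C\sum_{m>N}\Delta_m$. Over a period, or any part of one,

$$R_{\rm out}\le\Lambda_NR_{\rm in}+C\sum_{m>N}\Delta_m .$$

As $N$ is arbitrary, $R_{\rm out}\to0$ when $R_{\rm in}\to0$. The interval $[0,t]$ meets finitely many periods, so again $R(t)\to0$.

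*Active cell of sign $+$.* Almost surely, only finitely many slots lie between time $0$ and the start of the next period. The separation up to that instant tends to zero. Afterwards it grows by at most $C$ times the sum of $\Delta_m$ over the slots that have begun.

If $t\ge\theta$, that sum is at most $C\ell\,t/\theta$. If $t<\theta$, only slots with $(m+1)t/\theta\ge1$ can have begun. The sum is then at most $(t/\theta)^n\sum_m(m+1)^n\Delta_m$ for any $n>0$. In both cases

$$\limsup_{R_0\to0}\ \sup_\eta R(t)\le C_n\,\ell\,(t/\theta)^n\qquad\text{for every }n\ge1 .$$

We take $n=\alpha_q/q$, which is at least $1$ because $\alpha_q\ge\alpha^*_q\ge q$. Since $R(t)\le R_0+Ct$, Fatou's lemma applies. Together with (17) it gives

$$M_q(t)\le C\sum_{\text{active},\,+}w\,\mu\,\ell^q\,(t/\theta)^{\alpha_q}\le Ct^{\alpha_q}.$$

### B. Separation during one period

Suppose that both particles stay in the core during slot $m$, and enter the slot with $R\ge\ell_m$. A plane wave conserves $\mathbf k\cdot\mathbf x$ along trajectories. The separation at the end of the slot is therefore exactly

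$$\mathbf R'=\mathbf R+2\Delta_m\,\mathbf e\,\sin(\mathbf k\cdot\mathbf R/2)\cos\varphi',\qquad \varphi'=\varphi+\mathbf k\cdot(\mathbf X+\mathbf Y)/2.$$

Given the past, $\mathbf k$ and $\mathbf e$, the phase $\varphi'$ is uniform. The cosine of a uniform angle falls in an interval of length $x$ with probability at most $\sqrt x$. Projecting $\mathbf R'$ on $\mathbf e$, we obtain

$${\rm Prob}(R'<2\ell_m)\le\Big(\frac{2\ell_m}{\Delta_m}\Big)^{1/2}\big\langle|\sin(\mathbf k\cdot\mathbf R/2)|^{-1/2}\big\rangle_{\mathbf k}.$$

The component of $\ell_m\mathbf k$ along $\mathbf R$ has a bounded density on $[-2,2]$. Moreover $\int_{-2}^2|\sin(sy/2)|^{-1/2}dy$ is bounded uniformly in $s=R/\ell_m\ge1$. By (16),

$${\rm Prob}(R'<\ell_{m-1})\le C_d\,A^{-1/2}m^{-2}.$$

We fix $A$ so that these bounds sum to at most $1/2$.

Let $\eta\le\min(R_0/2,\ell/4)$. The first wave retained in a period has scale less than $2\eta\le R_0$, so the estimate can be applied to every wave in turn. We conclude that *a pair that starts a period at distance $R_0$ and stays in the core ends it at distance at least $\ell/2$, with probability at least $1/2$.*

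### C. Lower bound

It remains to find a type that is admissible, active, and abundant enough. This is where the hypothesis $\alpha\ge\alpha^*$ is needed in full.

Let $I+\gamma q'$ be a supporting line of $\alpha_{q'}$ at $q'=q$. It lies above $\alpha_{q'}\ge q'$ for all $q'>0$, so $I\ge0$ and $\gamma\ge1$. The function

$$G(p)=I+\gamma(p-\zeta_p)-p$$

is convex. For $p\ge1$ it satisfies $G(p)\ge\alpha^*_{p-\zeta_p}-p=0$. Define $\kappa=\inf_{p>1}G(p)/(p-1)\ge0$. Then

$$G(p)\ge\kappa(p-1)\qquad\text{for all }p>0. \tag{18}$$

For $p\ge1$ this is immediate. For $p<1<p'$, convexity and $G(1)\ge0$ give $G(p)\ge-(1-p)\,G(p')/(p'-1)$. Optimizing over $p'$ gives (18).

For small $t$, choose the type with

$$\tfrac23\theta\le t<\tfrac43\theta,\qquad\ell\in(\theta^\gamma/2,\theta^\gamma],\qquad\mu\in(\theta^I/4,\theta^I/2],\qquad f\in[\theta^\kappa,2\theta^\kappa).$$

We have $f^{1-p}\le2\theta^{\kappa(1-p)}$ and $p-\zeta_p\ge0$. Therefore, by (18),

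$$\mu fv^p\ell^{-\zeta_p}=\mu f^{1-p}\ell^{\,p-\zeta_p}\theta^{-p}\le\theta^{\,G(p)-\kappa(p-1)}\le1 .$$

The type is admissible. With sign $+$ it is also active, because $\mu\ell^{q'}\le\theta^{I+\gamma q'}\le\theta^{\alpha_{q'}}$ for all $q'$. Its weight satisfies $w\ge c|\ln t|^{-5}$.

With probability at least $cw\mu$, there is a cell of this type and sign with $|\mathbf x_c|<1/2$ and $|t_c|<1/2$. Given this event, time $0$ lies in the idle half of one period, and time $t$ in the idle half of the next, with probability $1/2-|t-\theta|/\theta\ge1/6$.

The pair then experiences exactly one full sequence of waves. Each particle moves by at most $C\sum_m\Delta_m\le C\ell$, so both stay in the core when $t$ and $R_0$ are small. By Section VI B, $R(t)\ge\ell/2$ with conditional probability at least $1/2$. Hence

$$\langle R^q(t)\rangle\ge c\,w\,\mu\,\ell^q\ge c\,t^{\,I+\gamma q}|\ln t|^{-5}=c\,t^{\alpha_q}|\ln t|^{-5}$$

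for all small $R_0$ and all $\eta\le R_0/2$. This proves (6) and completes the proof of the Theorem.

## VII. Conclusions

We have characterized the pair dispersion exponents of incompressible flows with given structure function exponents. They are exactly the concave curves on or above $\alpha^*$.

For $q\ge1-\zeta_1$ the multifractal law of Ref. [2] is thus a sharp bound, valid for any incompressible dynamics. At lower orders it is not even a bound. If $\zeta_p$ is strictly concave, then $\alpha_q^*<\alpha_q^{\rm MF}$ there, and $\alpha^*$ is attained.

Single-time statistics can say no more in general. One ensemble of snapshots supports every allowed forward law together with every allowed backward law. The insensitivity to time dependence observed in Ref. [2] is therefore a property of the models used there, and not of all flows.

The synthetic fields are kinematic, and they are built to test the inequality rather than to resemble turbulence. We have not proved that Navier–Stokes flows obey the $t^3$ law. For those flows the Corollary reduces the problem to that one law, given the Eulerian exponents. If it holds and the velocity is intermittent with $\zeta_3=1$, the dispersion cannot be self-similar, and its exponents are tangent to the multifractal curve at $q=2$.
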